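\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\tflat}{t_{\mathrm{flat}}}
\newcommand{\tfrs}{t_{\mathrm{FRS}}}

\newtheorem{theorem}{Theorem}[section]
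\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Convolution thresholds of word maps]
{Convolution thresholds of word maps on matrix algebras and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a polynomial of degree $d$ in noncommuting variables, evaluated
on a matrix algebra, or a Lie polynomial of degree $d$, evaluated on a simple
Lie algebra. Assume that its values lie in no affine hyperplane. Glazer and
Hendel proved that a sum of $O(d^3)$ copies of $w$ in disjoint variables is a
flat map, and that with $O(d^4)$ copies the fibers have rational
singularities. We prove that $600d$ copies give both properties on $M_N$,
$\fsl_N$, $\fso_N$ and $\fsp_N$ as soon as $N\ge8d$, and that linear growth
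is optimal. For matrix algebras of unrestricted size, the optimal exponents
are exactly $2$ and $3$. For simple Lie algebras of unrestricted rank, they
lie in $[1,2]$ and $[2,3]$. The linear bound rests on a codimension estimate
for the equation $P(X)v=0$ over truncated power series. The cubic lower bound
comes from a word of degree $4N+j$ whose value on $M_N$ is divisible by the
$j$-th power of a trace.
\end{abstract}

\maketitle

\section{Introduction}

Unless another field is named, the ground field is $\C$. Let $\g$ be the
associative algebra $M_N$ of $N\times N$ matrices or a simple Lie algebra. A
\emph{word} in $r$ letters is an element $w$ of the free associative algebra
in the first case, and of the free Lie algebra in the second. Evaluation
defines the word map $\varphi_w:\g^r\to\g$. We call $w$ \emph{generating} if
the image of $\varphi_w$ lies in no affine hyperplane; for a simple Lie
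algebra this just means $\varphi_w\ne0$. The convolution of $t$ word maps is
\[
 \varphi_{w_1}*\cdots*\varphi_{w_t}:
 \g^{r_1}\times\cdots\times\g^{r_t}\longrightarrow\g,
 \qquad
 (X^{(1)},\ldots,X^{(t)})\longmapsto\sum_{i=1}^t\varphi_{w_i}(X^{(i)}).
\]
Following Aizenbud and Avni \cite{AA}, a morphism of smooth varieties is
\emph{(FRS)} if it is flat and its fibers are reduced with rational
singularities. For maps defined over $\mathbb Z$, this property, together
with irreducibility of the fibers, is the geometric counterpart of
equidistribution modulo $p^k$ uniformly in $k$; see \cite{CGH}.

Let $\tflat(\g,d)$ be the least $t_0$ such that every convolution of
$t\ge t_0$ generating words of degree at most $d$ is flat, and define
$\tfrs(\g,d)$ in the same way. Glazer and Hendel proved that
\[
 \tflat(\g,d)\le Cd^3,
 \qquad
 \tfrs(\g,d)\le Cd^4,
\]
with $C$ independent of $\g$ \cite[Theorems~A and~B]{GH}. They asked for the
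optimal exponents in the case of simple Lie algebras
\cite[Question~1.15(3)]{GH}, and the same question arises for their theorem
on matrix algebras. We answer it for matrix algebras, and for Lie algebras
whose rank is large compared with $d$.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item If $\g$ is $M_N$, $\fsl_N$, $\fso_N$ or $\fsp_N$ with $N\ge8d$, then
\[
 d/2\le\tfrs(\g,d)\le600d.
\]
If moreover $\g$ is $M_N$ or $\fsl_N$ and $\lfloor d/2\rfloor$ divides $N$,
then $\tflat(\g,d)\ge\lfloor d/2\rfloor$.
\item If $4N<d$, then
\begin{gather*}
 N^2\le\tflat(M_N,d)\le2N^2+1,\\
 (d-4N)N^2\le\tfrs(M_N,d)\le dN^2+1.
\end{gather*}
\item If $\g$ is a simple Lie algebra of dimension $D$ and $3D+2\le d$, then
\[
 \left\lfloor\frac{d-3D}{2}\right\rfloor D\le\tfrs(\g,d)\le dD+1.
\]
\item For every $\g$ one has $\tflat(\g,d)\le300d^2$ and
$\tfrs(\g,d)\le150d^3$. For the family of matrix algebras, neither exponent
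can be lowered.
\end{enumerate}
\end{theorem}

Some restriction on $N$ is needed in (1). By (2), the number
$\tfrs(M_N,d)$ has order $d^3$ when $N$ is close to $d/6$, and by (1) it
has dropped to order $d$ when $N$ reaches $8d$. By (3), a simple Lie algebra
of dimension close to $d/6$ has $\tfrs(\g,d)\ge(\frac1{24}+o(1))d^2$. Hence,
over all simple Lie algebras, the optimal exponent lies in $[1,2]$ for
flatness and in $[2,3]$ for the (FRS) property. We do not determine these two
numbers. They depend on the classical algebras with $N$ between the orders
$\sqrt d$ and $d$.

The proof of the linear bound counts points on jet schemes. By a theorem of
Musta\c t\u a \cite{Mus01}, it is enough to show that the jet schemes of the
fibers are irreducible of the expected dimension. Fourier inversion over
$\FF_q[\eps]/(\eps^m)$ turns this into an estimate for exponential sums, and
a theorem of Katz \cite{Katz} bounds each sum in terms of the critical locus
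of its phase. Sawin used Katz's theorem in this way for Waring's problem over
function fields \cite{Sawin}. On a suitable linear subspace, the critical
equations imply $P(X)B=0$, where $P$ is a partial derivative of the word and
$B$ is a rectangular block of the frequency. The central step is a bound for
the codimension of such a system. We follow a vector through a word one
letter at a time, an idea that is familiar for group words \cite{LS,LST}. A
polynomial may have exponentially many monomials, and they cannot all be
followed. We therefore alternate two operations: restriction to a linear
subspace, on which only one final letter survives, and a change of basis
adapted to the vector that this letter produces. Each step uses up a single
dimension, whatever the number of monomials. The lower bounds in (2) and (3)
come from words that absorb traces, in the spirit of Razmyslov
\cite{Razmyslov}. For matrices we obtain such a word from $O(N)$ variables,
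where the classical construction alternates $N^2$ of them.

The codimension estimate also applies to a single word.
Corollary~\ref{cor:lct} shows that for $N\ge8d$ every fiber of a word map of
degree $d$ has log canonical threshold at least a constant times
$\dim\g/d$. This order is optimal, and it replaces the order $\dim\g/d^3$ of
\cite[Theorem~D]{GH}.

\section{The codimension estimate}\label{sec:codim}

Let $F$ be an algebraically closed field, let $m\ge1$, and put
\[
 A=F[\eps]/(\eps^m).
\]
A free $A$-module of finite rank is regarded as an affine space over $F$,
and all dimensions are taken over $F$. The empty set has infinite
codimension. If $Z$ is a closed cone in a vector space $H$, and $H'\subset H$
is a linear subspace, then
\begin{equation}\label{eq:cone}
 \codim_HZ\ge\codim_{H'}(Z\cap H').
\end{equation}
Indeed, every component of $Z$ meets $H'$ at the origin, so Krull's height
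theorem applies to it.

\begin{proposition}\label{prop:vectors}
Let $v_1,\ldots,v_s$ be part of a basis of $A^a$. Let
$P_1,\ldots,P_s\in F\langle x_1,\ldots,x_r\rangle$ be non-zero and
homogeneous, of degrees $e_1,\ldots,e_s\ge0$, and let $0\le m_j\le m$ be
integers. Set
\[
 c=a-\sum_{j=1}^s(e_j+1).
\]
Then
\[
 Z=\{X\in M_a(A)^r:P_j(X)v_j\in\eps^{m_j}A^a\text{ for }1\le j\le s\}
\]
has codimension at least $c\,(m_1+\cdots+m_s)$ in $M_a(A)^r$.
\end{proposition}

\begin{proof}
We may assume $c>0$. We use induction on $\sum_j(e_j+1)$, the case $s=0$
being trivial. Suppose that $e_s=0$. If $m_s>0$, then $Z$ is empty. If
$m_s=0$, the last condition is vacuous, and removing it increases $c$. So
assume $e_s>0$, write
\[
 P_s=\sum_{l=1}^rQ_lx_l,
\]
and choose $i$ with $Q_i\ne0$.

Complete the given vectors to a basis $v_1,\ldots,v_a$. Let $U$ be the span
of the $v_j$ with $j\ne s$, and $U'\subset U$ the span of those with $j>s$.
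Let $H'$ be the linear space of tuples $X$ such that
\[
 X_lU\subset U\ \text{ for all }l,
 \qquad
 X_lv_s=0\ \text{ for }l\ne i,
 \qquad
 X_iv_s\in U'.
\]
The restrictions $\overline X=X|_U$ and the vector $z=X_iv_s$ identify $H'$
with $\End_A(U)^r\times U'$. In these coordinates $Z\cap H'$ is given by
\begin{equation}\label{eq:restricted}
 P_j(\overline X)v_j\in\eps^{m_j}U\quad(j<s),
 \qquad
 Q_i(\overline X)z\in\eps^{m_s}U.
\end{equation}

For $0\le h\le m_s$, let $T_h$ be the set of those $z\in U'$ for which $h$ is
the largest integer in $[0,m_s]$ with $z\in\eps^hU'$. These sets partition
$U'$, and $T_h$ has codimension $h(a-s)$. Fix $z\in T_h$. There is a vector
$z'\in U'$, non-zero modulo $\eps$, with
$z\equiv\eps^hz'\pmod{\eps^{m_s}}$. The vectors $v_1,\ldots,v_{s-1},z'$ are
part of a basis of $U$, and the last condition in \eqref{eq:restricted} is
equivalent to
\[
 Q_i(\overline X)z'\in\eps^{m_s-h}U.
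\]
Thus the conditions on $\overline X$ form a system of the original kind, in
which $a$ and $e_s$ have both dropped by one. The number $c$ is unchanged. By
induction, the part of $Z\cap H'$ lying over $T_h$ has codimension at least
\[
 h(a-s)+c\,(m_1+\cdots+m_s-h)
\]
in $H'$. Since $a-s\ge c$, this is at least $c\,(m_1+\cdots+m_s)$. Finally,
$Z$ is a cone or is empty, so \eqref{eq:cone} completes the proof.
\end{proof}

For an $a\times b$ matrix $B$ over $A$, let $\ell(B)$ be the dimension over
$F$ of its image in $A^a$.

\begin{corollary}\label{cor:block}
Let $P\in F\langle x_1,\ldots,x_r\rangle$ be non-zero and homogeneous of
degree $e-1$, and let $B$ be an $a\times b$ matrix over $A$, where $a>e$.
Then
\[
 \codim\{X\in M_a(A)^r:P(X)B=0\}\ge\frac{a^2-e^2}{4ae}\,\ell(B).
\]
\end{corollary}

\begin{proof}
By the Smith normal form, there are a basis $v_1,\ldots,v_a$ of $A^a$ and
integers $m\ge m_1\ge\cdots\ge m_a\ge0$ such that the vectors
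$\eps^{m-m_j}v_j$ generate the image of $B$. Then $\ell(B)=\sum_jm_j$, and
$P(X)B=0$ means that $P(X)v_j\in\eps^{m_j}A^a$ for all $j$. Let $s$ be an
integer nearest to $a/(2e)$. We have
\[
 s(a-se)=\frac{a^2}{4e}-e\Bigl(s-\frac a{2e}\Bigr)^2
 \ge\frac{a^2-e^2}{4e}>0,
\]
so $s\ge1$ and $se<a$. Keep only the first $s$ conditions. Since
$m_1+\cdots+m_s\ge s\,\ell(B)/a$, Proposition~\ref{prop:vectors} gives
codimension at least $s(a-se)\ell(B)/a$.
\end{proof}

\section{The critical locus}\label{sec:crit}

In this section $\g\subset\End(V)$ is one of $M_N$, $\fsl_N$, $\fso_N$,
$\fsp_N$, with $\dim V=N\ge16$. The characteristic of $F$ is zero or
sufficiently large in terms of $N$. In particular, the trace form is
non-degenerate on $\g$. Put $n=\lfloor N/2\rfloor$ and write
\[
 V=F^n\oplus F^n\oplus L,
 \qquad
 \dim L\le1.
\]
In the orthogonal and symplectic cases we use the split form, for which the
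two copies of $F^n$ are isotropic, in standard duality, and orthogonal to
$L$. In all four cases,
\[
 \iota(x)=x\oplus(-x^{\mathsf T})\oplus0\in\g
 \qquad\text{for every }x\in M_n.
\]

We need three projections that generate $M_n$; that three suffice goes back
to Davis \cite{Davis}. Let $f_1,\ldots,f_n$ be the standard basis of $F^n$,
and let $\pi_1,\pi_2,\pi_3$ be the symmetric idempotents with images
\[
 \langle f_{2j-1}\rangle_j,
 \qquad
 \langle f_{2j-1}+jf_{2j}\rangle_j,
 \qquad
 \langle f_1,\ f_{2j}+f_{2j+1}\rangle_j.
\]
Here $j$ runs over all the positive integers for which the vector is defined.
Each of the three has rank at least $\lfloor n/2\rfloor=\lfloor N/4\rfloor$.

Let $\pi$ be one of them, of rank $a$. It gives three orthogonal idempotents
in $\End(V)$,
\[
 \pi'=\pi\oplus0\oplus0,
 \qquad
 \pi''=0\oplus\pi\oplus0,
 \qquad
 \rho=1-\pi'-\pi''.
\]
To $\xi\in\End(V)$ we attach the four blocks
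\begin{equation}\label{eq:blocks}
 \pi'\xi\rho,\qquad\pi''\xi\rho,\qquad\rho\xi\pi',\qquad\rho\xi\pi''.
\end{equation}
Choose bases of the images of $\pi',\pi'',\rho$ over the prime field, and
transpose the last two blocks. Then all four become matrices of size
$a\times(N-2a)$. The three choices of $\pi$ give twelve linear maps
$B_1,\ldots,B_{12}$, which we extend $A$-linearly. If $a_h$ is the number of
rows of $B_h$, then
\begin{equation}\label{eq:ah}
 a_h\ge\lfloor N/4\rfloor\ge N/5.
\end{equation}

\begin{lemma}\label{lem:kernel}
The common kernel of $B_1,\ldots,B_{12}$ in $\End(V)$ has dimension at most
$5$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra generated by $\pi_1,\pi_2,\pi_3$, with no
unit adjoined. The matrix $\pi_1\pi_2\pi_1$ is diagonal, and its non-zero
entries are the distinct numbers $1/(1+j^2)$, in the positions $2j-1$ with
$2j\le n$. Together with $\pi_1$, it generates all the diagonal matrix units
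of odd index. Multiplying these by $\pi_2$ and $\pi_3$ on either side, we
obtain all the matrix units with consecutive indices. Hence $\mathcal A=M_n$.

The four blocks \eqref{eq:blocks} vanish exactly when $\xi$ commutes with
$\pi\oplus\pi\oplus0$. An element of the common kernel therefore commutes
with $x\oplus x\oplus0$ for all $x\in M_n$. This commutant is isomorphic to
$M_2\oplus\End(L)$.
\end{proof}

Write $\g(A)=\g\otimes_FA$, and let $\tau:A\to F$ be the coefficient of
$\eps^{m-1}$. Let $w\in F\langle x_1,\ldots,x_r\rangle$ be non-zero and
homogeneous of degree $e\ge2$. If $\g\ne M_N$, assume that $w$ is a linear
combination of iterated commutators. For $\xi\in\g(A)$, define a form of
degree $e$ on the $F$-vector space $\g(A)^r$ by
\[
 g_\xi(X)=\tau\bigl(\tr(\xi\,w(X))\bigr).
\]
Its critical locus $\Crit(g_\xi)$ is the cone where its differential
vanishes.

\begin{proposition}\label{prop:crit}
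If $N\ge8e$, then for every $\xi\in\g(A)$ and $1\le h\le12$,
\[
 \codim\Crit(g_\xi)\ge\frac{3a_h}{16e}\,\ell\bigl(B_h(\xi)\bigr).
\]
\end{proposition}

\begin{proof}
Write $w=\sum_uc_uu$ as a combination of monomials, and put
\[
 \nabla_i(X)=\sum_u\ \sum_{u=u'x_iu''}c_u\,u''(X)\,\xi\,u'(X).
\]
The derivative of $\tr(\xi\,w(X))$ with respect to $X_i$, in a direction
$Y\in\End(V)\otimes A$, is $\tr(\nabla_i(X)Y)$. If $w$ is a combination of
iterated commutators, repeated use of
$\tr(\xi[x,z])=\tr([\xi,x]z)$ shows that $\nabla_i(X)$ is a combination of
iterated commutators of $\xi$ with the $X_l$. Hence
$\nabla_i(X)\in\g(A)$ for $X\in\g(A)^r$ in all four cases. The pairing
$\tau(\tr(\xi Y))$ is non-degenerate on $\g(A)$, and therefore
\[
 \Crit(g_\xi)=\{X\in\g(A)^r:\nabla_1(X)=\cdots=\nabla_r(X)=0\}.
\]

Let $\pi$ be the idempotent used to define $B_h$, and let $\varpi$ be the one
of $\pi',\pi''$ that occurs in $B_h$. Consider the linear subspace
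\[
 H'=\iota\bigl(\pi M_n(A)\pi\bigr)^r\subset\g(A)^r.
\]
For $X\in H'$ we have $X_l\rho=\rho X_l=0$, and $X_l$ commutes with $\varpi$.
Restriction to the image of $\varpi$ identifies $H'$ with $M_{a_h}(A)^r$.
Write
\[
 w=\sum_ix_iP_i=\sum_iP_i'x_i.
\]
In the product $\nabla_i(X)\rho$ only the terms with $u'=1$ survive, and in
$\rho\nabla_i(X)$ only those with $u''=1$. Thus, on $H'$,
\[
 \varpi\nabla_i(X)\rho=P_i(X)\,\varpi\xi\rho,
 \qquad
 \rho\nabla_i(X)\varpi=\rho\xi\varpi\,P_i'(X).
\]
Some $P_i$ and some $P_i'$ are non-zero. If $B_h$ is one of the transposed
blocks, we transpose the second equation; this transposes the variables and
reverses the monomials of $P_i'$. In either case $\Crit(g_\xi)\cap H'$ is
contained in a set of the form $\{P(X)B_h(\xi)=0\}$, with $P$ non-zero and
homogeneous of degree $e-1$. Now apply \eqref{eq:cone} and
Corollary~\ref{cor:block}. Since $a_h\ge2e$ by \eqref{eq:ah}, we have
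$a_h^2-e^2\ge\frac34a_h^2$.
\end{proof}

\section{The exponential sums}\label{sec:sums}

Let $\g$ be any matrix algebra or simple Lie algebra over $\C$, of dimension
$D$. Let $\langle\ ,\ \rangle$ be the trace form, or the Killing form if $\g$
is exceptional. Fix $d\ge2$ and generating words $w_1,\ldots,w_t$ of degree
at most $d$.

All these data are defined over a finitely generated subring $R\subset\C$;
for classical $\g$ we use the split model of Section~\ref{sec:crit}. After
inverting finitely many elements of $R$, every homomorphism $R\to\FF_q$ has
the following properties. The characteristic exceeds $d$ and is large enough
for Section~\ref{sec:crit}. The form $\langle\ ,\ \rangle$ remains
non-degenerate. The top homogeneous part of each $w_i$ remains non-zero as an
associative polynomial. Finally, $\langle\eta,\varphi_{w_i}\rangle$ is a
non-constant polynomial for every $i$ and every non-zero $\eta\in\g(\FF_q)$.
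The last property says that the coefficients of the non-constant monomials of
$\varphi_{w_i}$ span $\g$, so it is obtained by inverting a minor.

Fix such a homomorphism, a non-trivial additive character $\psi$ of $\FF_q$,
and $m\ge1$. In this section $A=\FF_q[\eps]/(\eps^m)$, and $\EE$ denotes an
average. For $\xi\in\g(A)$, put
\[
 S_i(\xi)=\EE_{X\in\g(A)^{r_i}}\,
 \psi\bigl(\tau\langle\xi,\varphi_{w_i}(X)\rangle\bigr).
\]
For an element $\xi$ of any $A$-module, let $k(\xi)$ be the least $k\ge0$
with $\eps^k\xi=0$. Implied constants may depend on $\g$, on $m$ and on the
words, but not on $\xi$, $q$ or the homomorphism.

The first estimate is Hua's inequality \cite{Hua}. We include the usual
proof, adapted to the present ring.

\begin{lemma}\label{lem:hua}
We have $S_i(\xi)\ll q^{-k(\xi)/d}$. If $k(\xi)=1$, then
$S_i(\xi)\ll q^{-1/2}$.
\end{lemma}

\begin{proof}
For $u\in\FF_q[[\eps]]$, let $\psi_k(u)$ be the value of $\psi$ on the
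coefficient of $\eps^{k-1}$ in $u$; thus $\psi_k=1$ for $k\le0$. Let
$k=k(\xi)\ge1$ and write $\xi=\eps^{m-k}\xi_0$. Lifting $\xi_0$, we get
$S_i(\xi)=\EE\,\psi_k(f)$, where $f$ is a polynomial of degree at most $d$
over $\FF_q[[\eps]]$ whose reduction $\bar f$ modulo $\eps$ is non-constant.
We claim that every such $f$ satisfies
\[
 |\EE\,\psi_k(f)|\le d^kq^{-k/d}.
\]
Since $q>d$, the leading form of $\bar f$ is non-zero at some vector $z_0$
over $\FF_q$. The restriction of $f$ to any line in the direction $z_0$ has
non-constant reduction. Averaging over these lines, we may assume that $f$
has one variable.

For $k=1$, Weil's bound gives $(d-1)q^{-1/2}$, which also proves the second
assertion. Let $k\ge2$. Translation by $\eps^{k-1}\FF_q$ shows that the
residue class of $\lambda\in\FF_q$ contributes nothing unless
$\bar f'(\lambda)=0$. There are fewer than $d$ such classes. On each of them,
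\[
 f(\lambda+\eps z)=f(\lambda)+\eps^hg(z),
 \qquad1\le h\le d,
\]
with $\bar g$ non-constant. By induction, or trivially if $h\ge k$, the class
contributes at most
\[
 q^{-1}|\EE\,\psi_{k-h}(g)|
 \le q^{-1}d^{k-1}q^{-(k-h)/d}
 \le d^{k-1}q^{-k/d}.
\]
This proves the claim.
\end{proof}

The second estimate is the following case of \cite[Theorem~4]{Katz}. Let $f$
be a polynomial over $\FF_q$ in $\nu$ variables, of degree $e\ge2$ prime to
$q$, with leading form $f_e$. Then
\begin{equation}\label{eq:katz}
 \bigl|\EE_{z\in\FF_q^\nu}\,\psi(f(z))\bigr|
 \le C(\nu,e)\,q^{-\frac12\codim\Crit(f_e)}.
\end{equation}
It will be weighed against the number of blocks of a given length $\ell$.

\begin{lemma}\label{lem:count}
There are at most $q^{(a+b)\ell}$ matrices $B$ of size $a\times b$ over $A$
with $\ell(B)=\ell$.
\end{lemma}

\begin{proof}
The image of $B$ is the last term of a chain of submodules
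$0=U_0\subset\cdots\subset U_\ell$ of $A^a$, where $U_{j+1}/U_j$ is a line in
the socle of $A^a/U_j$. This quotient is a sum of at most $a$ cyclic modules,
so its socle has dimension at most $a$. Hence there are at most $q^{a\ell}$
possible images. For each image there are at most $q^{b\ell}$ choices of the
columns.
\end{proof}

\begin{proposition}\label{prop:sums}
Assume one of the following:
\begin{enumerate}
\item[(a)] $m=1$ and $t>2D$;
\item[(b)] $t>dD$;
\item[(c)] $\g$ is $M_N$, $\fsl_N$, $\fso_N$ or $\fsp_N$, with $N\ge8d$ and
$t\ge600d$.
\end{enumerate}
Then
\[
 \sum_{0\ne\xi\in\g(A)}\ \prod_{i=1}^t|S_i(\xi)|\longrightarrow0
 \qquad\text{as }q\to\infty.
\]
\end{proposition}

\begin{proof}
At most $q^{kD}$ elements $\xi$ have $k(\xi)=k$. By Lemma~\ref{lem:hua}, the
sum is $\ll q^{D-t/2}$ in case (a), and $\ll\sum_{k=1}^mq^{k(D-t/d)}$ in case
(b).

Consider case (c). We claim that, for all $i$ and $h$,
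\begin{equation}\label{eq:Sblock}
 S_i(\xi)\ll q^{-3a_h\ell(B_h(\xi))/(32d)}.
\end{equation}
If $w_i$ has degree one, then $S_i(\xi)=0$ for $\xi\ne0$. Otherwise, apply
Proposition~\ref{prop:crit} over $\overline{\FF}_q$ to the top homogeneous
part of $w_i$. If the form $g_\xi$ is zero, the proposition gives
$B_h(\xi)=0$, and \eqref{eq:Sblock} is trivial. If it is not zero, it is the
leading form of the phase of $S_i(\xi)$, and \eqref{eq:Sblock} follows from
\eqref{eq:katz}.

For each of the twelve values of $h$, use \eqref{eq:Sblock} on $43d$ of the
factors. At least $600d-516d\ge6d$ factors remain, and on these we use
Lemma~\ref{lem:hua}. Since $3\cdot43/32=4+1/32$, we obtain
\[
 \prod_{i=1}^t|S_i(\xi)|
 \ll q^{-6k(\xi)}\prod_{h=1}^{12}q^{-(4+1/32)a_h\ell(B_h(\xi))}.
\]
By Lemma~\ref{lem:kernel}, there is a linear map
$\Lambda:\g(\FF_q)\to\FF_q^5$ such that $(\Lambda,B_1,\ldots,B_{12})$ is
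injective. It remains injective after tensoring with $A$, and
$k(\Lambda\xi)\le k(\xi)$. Hence the sum in the statement is at most a
constant times
\begin{equation}\label{eq:product}
 \Bigl(\sum_{u\in A^5}q^{-6k(u)}\Bigr)
 \prod_{h=1}^{12}\Bigl(\sum_Bq^{-(4+1/32)a_h\ell(B)}\Bigr)-1,
\end{equation}
where $B$ runs over the matrices of size $a_h\times(N-2a_h)$ over $A$. The
first factor is at most $\sum_{k\ge0}q^{-k}$. By \eqref{eq:ah} we have
$a_h+(N-2a_h)\le4a_h$, so Lemma~\ref{lem:count} bounds the factor of index
$h$ by $\sum_{\ell\ge0}q^{-a_h\ell/32}$. All thirteen factors tend to $1$,
and \eqref{eq:product} tends to $0$.
\end{proof}

\section{The absorbing words}\label{sec:absorb}

The lower bounds require words that vanish to high order along a
hypersurface. In both constructions below, a word reproduces the determinant
of an operator as a scalar factor. Substituting an exponential for the
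operator then produces the powers of a trace.

Let $s_k$ be the standard polynomial
$\sum_\sigma\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(k)}$. The
Amitsur--Levitzki theorem \cite{AL} states that $s_{2n}$ vanishes on $M_n$.

\begin{proposition}\label{prop:matrixword}
For all $N,j\ge1$ there is a generating word $w$ on $M_N$, homogeneous of
degree $4N+j$, such that $\varphi_w$ is divisible by $\tr(y)^j$, where $y$ is
one of the letters.
\end{proposition}

\begin{proof}
For $X_1,\ldots,X_{4N-1}$ and $b$ in $M_{2N}$, put
\[
 H(X,b)=s_{4N-1}(X_1b,\ldots,X_{4N-1}b).
\]
Suppose that $b$ is singular. Then $b=uv$, with $u$ of size $2N\times(2N-1)$
and $v$ of size $(2N-1)\times2N$. Grouping the terms according to their first
factor gives
\[
 H(X,b)=\sum_i\pm X_iu\;s_{4N-2}\bigl((vX_lu)_{l\ne i}\bigr)\,v=0,
\]
by the Amitsur--Levitzki theorem for $M_{2N-1}$.

Now take $b=\diag(a,I_N)$ with $a\in M_N$, and divide each $X_l$ into four
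blocks of size $N\times N$. The lower right block of $H(X,b)$ is a word in
$a$ and in the blocks of the $X_l$. Let $K(X,a)$ be its homogeneous part of
degree $N$ in $a$. The singular matrices form a cone, so $K(X,a)$ vanishes
whenever $\det a=0$. Since the determinant is irreducible of degree $N$,
\begin{equation}\label{eq:det}
 K(X,a)=\det(a)\,G(X)
\end{equation}
for a polynomial map $G$ that does not depend on $a$.

We check that $G\ne0$. Put $c=2N$, and take for the $X_l$ the $4N-1$ matrix
units
\[
 E_{cc},\qquad E_{ci},\ E_{ic}\quad(1\le i<c).
\]
Take $a=\lambda I_N$. The orderings that contribute to the $(c,c)$ entry of
$H(X,b)$ are the concatenations, in any order, of the term $E_{cc}$ and the
pairs $E_{ci}E_{ic}$. Only one of these pieces has odd length, so all these
orderings have the same sign. Each contributes
$\prod_{i<c}b_{ii}=\lambda^N$. The entry is therefore $\pm(2N)!\,\lambda^N$,
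and $G\ne0$.

Substitute the formal series $a=\exp(\theta y)$ in \eqref{eq:det}. On the
left, the coefficient of $\theta^j$ is a homogeneous word of degree $4N-1+j$.
On the right, it is $\tr(y)^jG(X)/j!$. Multiply this word on the right by a
new letter to obtain $w$. The values of $w$ include $0$, and they span a
non-zero right ideal of $M_N$ that is stable under conjugation. Hence $w$ is
generating.
\end{proof}

For Lie algebras we use alternation in $\dim\g$ variables, which is the
classical way of absorbing traces; see \cite{Razmyslov}.

\begin{proposition}\label{prop:lieword}
Let $\g$ be a simple Lie algebra of dimension $D$, with Killing form
$\kappa$. For every $j\ge1$ there is a generating word $w$ on $\g$,
homogeneous of degree $3D+2j$, such that $\varphi_w$ is divisible by
$\kappa(y,y)^j$, where $y$ is one of the letters.
\end{proposition}

\begin{proof}
Let $W(z_1,\ldots,z_D)=[z_1,[z_2,\ldots,[z_{D-1},z_D]\cdots]]$, and set
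\[
 G(x,u)=\sum_{\sigma\in S_D}\sgn(\sigma)\,
 W\bigl(\ad(u_1)^2x_{\sigma(1)},\ldots,\ad(u_D)^2x_{\sigma(D)}\bigr).
\]
Let $\mathcal O$ be the adjoint orbit of a highest root vector. There is a
constant $\gamma\ne0$ such that $\ad(u)^2x=\gamma\,\kappa(u,x)\,u$ for all
$u\in\mathcal O$ and $x\in\g$. Hence, for $u\in\mathcal O^D$,
\[
 G(x,u)=\gamma^D\det\bigl(\kappa(u_k,x_l)\bigr)\,W(u_1,\ldots,u_D).
\]
Let $x_1,\ldots,x_D$ be a basis. The determinant and $W$ are then non-zero
multilinear functions of $u\in\g^D$. Since $\mathcal O$ spans $\g$, neither
vanishes identically on $\mathcal O^D$. This variety is irreducible, so
$G\ne0$.

The word $G$ is multilinear and alternating in $x_1,\ldots,x_D$. Therefore
\[
 G(Tx_1,\ldots,Tx_D,u)=\det(T)\,G(x,u)
\]
for every linear operator $T$ on $\g$. Take $T=\exp(\theta\ad(y)^2)$, whose
determinant is $\exp(\theta\kappa(y,y))$. The coefficient of $\theta^j$ on
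the left is the required word.
\end{proof}

\section{From jet schemes to convolution thresholds}\label{sec:global}

Let $Z\subset\mathbb A^\nu$ be a closed subscheme. We write $Z_m$ for the
scheme of solutions of its equations in $(\C[\eps]/(\eps^m))^\nu$, so that
$Z_1=Z$ and $Z_m\subset\mathbb A^{m\nu}$ is the jet scheme of order $m-1$. We
use two theorems of Musta\c t\u a. If $Z$ is an integral local complete
intersection, then $Z$ has rational singularities if and only if every $Z_m$
is irreducible \cite[Theorem~0.1]{Mus01}. In that case the jets at smooth
points are dense, so $\dim Z_m=m\dim Z$. For any non-empty proper closed
subscheme $Z$, the log canonical threshold is given by
\begin{equation}\label{eq:lct}
 \lct(\mathbb A^\nu,Z)=\inf_{m\ge1}\frac{\codim Z_m}{m};
\end{equation}
see \cite[Corollary~0.2]{Mus02}.

\begin{proposition}\label{prop:upper}
Let $\g$ have dimension $D$, let $d\ge2$, and let $\Phi$ be a convolution of
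$t$ generating words of degree at most $d$. If $t>2D$, then $\Phi$ is flat
with irreducible fibers. Under either of the hypotheses \textup{(b)} and
\textup{(c)} of Proposition~\ref{prop:sums}, the map $\Phi$ is \textup{(FRS)}
with irreducible fibers.
\end{proposition}

Only case (c) uses the structure of word maps. Bounds that depend on the
dimension of the target are known for much more general morphisms; compare
\cite{GHS}.

\begin{proof}
Let $\nu$ be the dimension of the source of $\Phi$. Fix $y\in\g$ and put
$Z=\Phi^{-1}(y)$. Enlarge the ring $R$ of Section~\ref{sec:sums} so that $y$
is defined over it. For a homomorphism $R\to\FF_q$, Fourier inversion gives
\[
 \#Z_m(\FF_q)=q^{m(\nu-D)}\sum_{\xi\in\g(A)}
 \psi\bigl(-\tau\langle\xi,y\rangle\bigr)\prod_{i=1}^tS_i(\xi).
\]
The term $\xi=0$ equals $1$. Whenever Proposition~\ref{prop:sums} applies,
the count is therefore $(1+o(1))\,q^{m(\nu-D)}$.

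Fix a closed point of $\Spec R$. Let $\FF_q$ run over the extensions of its
residue field over which all the components of the geometric fiber of $Z_m$
are defined. By the Lang--Weil estimate \cite{LW}, this fiber has dimension
$m(\nu-D)$, and exactly one component has that dimension. It is defined by
$mD$ equations in $m\nu$ variables, so it has no smaller components. The
points of $\Spec R$ with irreducible geometric fiber of dimension $m(\nu-D)$
form a constructible set \cite[9.2.6 and 9.7.7]{EGA}. This set contains all
the closed points, and hence the generic point. Thus $Z_m$ is irreducible of
dimension $m(\nu-D)$ over $\C$.

For $m=1$, this shows that all the fibers of $\Phi$ are irreducible complete
intersections of dimension $\nu-D$. Since source and target are smooth,
$\Phi$ is flat. In cases (b) and (c) we may use every $m$. The equality
$\dim Z_2=2\dim Z$ shows that $Z$ is smooth at its general point. Being a
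complete intersection, $Z$ is then reduced. Since all the $Z_m$ are
irreducible, $Z$ has rational singularities.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\varphi$ be a polynomial map to $\mathbb A^D$ with $\varphi(0)=0$, and
put $Z=\varphi^{-1}(0)$. If the $t$-fold convolution $\varphi^{*t}$ is flat,
then $t\codim Z\ge D$. If it is \textup{(FRS)}, then
\[
 t\codim Z_m\ge mD\qquad\text{for every }m\ge1.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the zero fiber of $\varphi^{*t}$. Then $(Z_m)^t\subset Y_m$.
Flatness gives $\codim Y=D$. If $\varphi^{*t}$ is (FRS), the connected
components of $Y$ are integral local complete intersections with rational
singularities, so $\codim Y_m=mD$.
\end{proof}

All the ingredients of the theorem announced in the introduction are now in
place.

\begin{maintheorem}
Let $d\ge2$.
\begin{enumerate}
\item If $\g$ is $M_N$, $\fsl_N$, $\fso_N$ or $\fsp_N$ with $N\ge8d$, then
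$d/2\le\tfrs(\g,d)\le600d$. If moreover $\g$ is $M_N$ or $\fsl_N$ and
$\lfloor d/2\rfloor$ divides $N$, then $\tflat(\g,d)\ge\lfloor d/2\rfloor$.
\item If $4N<d$, then
\begin{gather*}
 N^2\le\tflat(M_N,d)\le2N^2+1,\\
 (d-4N)N^2\le\tfrs(M_N,d)\le dN^2+1.
\end{gather*}
\item If $\g$ is a simple Lie algebra of dimension $D$ and $3D+2\le d$, then
$\lfloor(d-3D)/2\rfloor D\le\tfrs(\g,d)\le dD+1$.
\item For every $\g$ one has $\tflat(\g,d)\le300d^2$ and
$\tfrs(\g,d)\le150d^3$. For the family of matrix algebras, neither exponent
can be lowered.
\end{enumerate}
\end{maintheorem}

\begin{proof}
The upper bounds in (1)--(3) are contained in Proposition~\ref{prop:upper}.
For the lower bounds we apply Lemma~\ref{lem:lower} to suitable words. As
before, $D=\dim\g$ and $Z=\varphi_w^{-1}(0)$.

In (1), take $w=x^d$ on $M_N$, and $w=\ad(x)^{d-1}y$ on a simple Lie algebra.
These words are generating and homogeneous of degree $d$. The scheme $Z_d$
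contains every tuple that vanishes modulo $\eps$, so $\codim Z_d\le2D$. Hence
the (FRS) property forces $t\ge d/2$. Now let $\g$ be $M_N$ or $\fsl_N$, and
suppose that $h=\lfloor d/2\rfloor$ divides $N$. If $x^h=0$, then $x^d=0$ and
$\ad(x)^{2h-1}=0$, so the word vanishes. The nilpotent orbit with all Jordan
blocks of size $h$ has codimension $N^2/h$ in $M_N$ and $N^2/h-1$ in
$\fsl_N$. In both cases $\codim Z\le D/h$, and flatness forces $t\ge h$.

Next, suppose that $\varphi_w$ is divisible by $\Delta^j$, where $\Delta$ is
a non-constant polynomial and $j\ge1$. Then $Z_j$ contains every tuple whose
reduction modulo $\eps$ lies on the hypersurface $\Delta=0$. Hence
\begin{equation}\label{eq:hypersurface}
 \codim Z\le1,
 \qquad
 \codim Z_j\le1.
\end{equation}
Flatness then forces $t\ge D$, and the (FRS) property forces $t\ge jD$.
Proposition~\ref{prop:matrixword} with $j=d-4N$ gives (2), and
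Proposition~\ref{prop:lieword} with $j=\lfloor(d-3D)/2\rfloor$ gives (3).

Finally, consider (4). If $\g$ is covered by (1), use
$600d\le300d^2\le150d^3$. Otherwise $\g$ is exceptional or has $N<8d$, so
$D\le\max(248,64d^2)=64d^2$. Proposition~\ref{prop:upper} then gives
$\tflat(\g,d)\le128d^2+1$ and $\tfrs(\g,d)\le64d^3+1$. For $d\ge6$ and
$N=\lfloor d/6\rfloor$, part (2) gives
\[
 \tflat(M_N,d)\ge\lfloor d/6\rfloor^2,
 \qquad
 \tfrs(M_N,d)\ge\tfrac d3\lfloor d/6\rfloor^2.
\]
Thus the exponents $2$ and $3$ are optimal for matrix algebras.
\end{proof}

Our last result concerns the fibers of a single word map. It needs no
exponential sums, and the word need not be generating.

\begin{corollary}\label{cor:lct}
Let $\g$ be $M_N$, $\fsl_N$, $\fso_N$ or $\fsp_N$. Put $n=N$ in the first
case and $n=\lfloor N/2\rfloor$ in the others. Let $w$ be a word of degree
$d\ge1$ in $r$ letters, and assume $n>d+1$. Then every non-empty fiber $Z$ of
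$\varphi_w$ satisfies
\[
 \codim Z\ge\lct(\g^r,Z)\ge\frac{n^2-(d+1)^2}{4(d+1)}.
\]
\end{corollary}

\begin{proof}
Let $P$ be the top homogeneous part of $w$, and put $A=\C[\eps]/(\eps^m)$.
The points at infinity of the projective closure of $Z_m$ satisfy $P(X)=0$.
Therefore
\[
 \codim Z_m\ge\codim\{X\in\g(A)^r:P(X)=0\}.
\]
In the Lie cases, restrict to $\iota(M_n(A))^r$ by \eqref{eq:cone}, and
observe that $P(\iota(x))$ acts on the first summand of $V$ as $P(x)$. In all
cases, Corollary~\ref{cor:block} with $B=I_n$, $\ell(B)=mn$ and $e=d+1$ gives
\[
 \codim Z_m\ge m\,\frac{n^2-(d+1)^2}{4(d+1)}.
\]
Both inequalities now follow from \eqref{eq:lct}.
\end{proof}

The order $\dim\g/d$ is optimal, because the zero fiber of a homogeneous word
in two letters has $\codim Z_d\le2\dim\g$. Here too a restriction on $N$ is
needed. By \eqref{eq:hypersurface}, the word of
Proposition~\ref{prop:matrixword} has a fiber with log canonical threshold at
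most $1/j$. Taking $N=\lfloor d/6\rfloor$ and $j=d-4N$, we see that the lower
bound $N^2/(25d^3)$ of \cite[Theorem~D]{GH}, which holds for all $N$, has the
best possible exponent.

\end{document}
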